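\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\an}{\textup{an}}
\newcommand{\alg}{\textup{alg}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lau}{(\!(t)\!)}

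\title{Algebraic loops as meridians: a short proof of the tropical classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a sch\"on very affine variety. Jakob, Kamgarpour, Le and Trinh proved that the free homotopy class of a formal loop in $Y$ is determined by its valuation and by the component of the initial variety containing its leading coefficient. When the initial varieties are connected, both these classes and the components of the formal loop space correspond bijectively to integral tropical points. We give a short elementary proof. The class of a loop is the image of a meridian around the special fiber of a Gr\"obner degeneration, so it can be computed in one coordinate chart. The proof needs no compactification, resolution of singularities, Artin approximation or Betti realization.
\end{abstract}

\maketitle

\tableofcontents

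\section{Introduction}

A convergent Laurent series with values in a smooth complex variety $Y$ can be restricted to a small circle, and so determines a free homotopy class in $Y^{\an}$. By approximation, the same is true of any \emph{formal loop} $f\in Y(\CC\lau)$. Jakob, Kamgarpour, Le and Trinh \cite{JKLT} call the resulting class $\gamma_f$ an \emph{algebraic loop}. Their main theorem describes the algebraic loops of a sch\"on subvariety of a torus by tropical data, and they apply it to hyperplane arrangements and braid varieties.

This note gives a short proof of that theorem, based on the following observation. In a fixed compactification of $Y$, a formal loop may meet several boundary divisors, each to high order. In the Gr\"obner degeneration attached to its valuation, it meets a single smooth divisor, the special fiber, and it does so transversally. Hence $\gamma_f$ is the image of a meridian, and all positive meridians of a connected smooth divisor are freely homotopic.

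\subsection{Main result}\label{ss:main}
Let $Y$ be a closed subvariety of $T=\Gm^n$, with ideal $I\subset\CC[x^{\pm1}]=\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$. In \cite{JKLT} the torus $T$ is the intrinsic torus of $Y$, but any closed embedding will do. For $w\in\ZZ^n=X_*(T)$, put $t^w=(t^{w_1},\dots,t^{w_n})$. The \emph{initial form} $\init_w g$ of a nonzero Laurent polynomial $g$ is the coefficient of the lowest power of $t$ in $g(t^wx)$. The \emph{initial variety} $\init_wY$ is the closed subscheme of $T$ cut out by the initial forms of the elements of $I$. It is nonempty exactly when $w$ lies in the tropicalization $\Trop(Y)\subset\RR^n$ \cite[Theorem 3.2.3]{MS}. One calls $Y$ \emph{sch\"on} if its initial varieties are smooth as schemes, and \emph{wundersch\"on} if the nonempty ones are also connected. We use these hypotheses only for integral $w$.

For a field $K\supset\CC$, each $f\in Y(K\lau)$ can be written uniquely as
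\[
f=t^{w_f}u,\qquad w_f\in\ZZ^n,\quad u\in T(K[[t]]).
\]
We call $w_f$ the \emph{valuation} and $c_f=u(0)$ the \emph{leading coefficient} of $f$. Taking lowest-order terms in the equations $g(f)=0$, $g\in I$, shows that $c_f$ is a point of $\init_{w_f}Y$. Let $[c_f]$ be its connected component. Then $(w_f,[c_f])$ belongs to
\[
\cT(Y)=\bigl\{(w,C)\mid w\in\Trop(Y)\cap\ZZ^n,\ C\in\pi_0(\init_wY)\bigr\}.
\]

For a continuous map $h$ from a punctured disk about $0$ to $Y^{\an}$, let $[h]\in[S^1,Y^{\an}]$ be the class of $\lambda\mapsto h(r\lambda)$, which is independent of the radius $r$. A formal loop is \emph{convergent} if its coordinates are convergent Laurent series, and it then defines such a map. The algebraic loop of $f\in Y(\CC\lau)$ is defined by
\begin{equation}\label{eq:def}
\gamma_f=[h]\quad\text{for all convergent $h\in Y(\CC\lau)$ that are $t$-adically close enough to $f$.}
\end{equation}
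Our proof shows along the way that this makes sense for sch\"on $Y$, and Remark~\ref{r:same} checks that it is the class defined in \cite{JKLT}. Let $[S^1,Y^{\an}]^{\alg}$ be the set of all $\gamma_f$, and let $LY$ be the formal loop space, that is, the ind-scheme $R\mapsto Y(R\lau)$.

\begin{theorem}[{Tropical classification, \cite[Theorems 1.3 and 4.8]{JKLT}}]\label{thm:main}
Let $Y\subset T$ be sch\"on.
\begin{enumerate}
\item The class $\gamma_f$ depends only on $(w_f,[c_f])$. The class attached to $(w,C)\in\cT(Y)$ is obtained by transporting the loop $\lambda\mapsto\lambda^wc$, for any $c\in C(\CC)$, from $\init_wY$ to a nearby fiber of the Gr\"obner degeneration.
\item The map $f\mapsto(w_f,[c_f])$ induces a bijection $\pi_0(LY)\xrightarrow{\sim}\cT(Y)$.
\item If $Y$ is wundersch\"on, then $f\mapsto w_f\mapsto\gamma_f$ induces bijections
\[
\pi_0(LY)\xrightarrow{\sim}\Trop(Y)\cap X_*(T)\xrightarrow{\sim}[S^1,Y^{\an}]^{\alg}.
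\]
\end{enumerate}
\end{theorem}

\begin{remark}[The original proof]
In \cite{JKLT}, the class $\gamma_f$ is constructed with a normal crossings compactification and Artin approximation. Its constancy in algebraic families is proved with the rigid analytic Betti realization of Achinger--Talpo \cite{AT} and $h$-hyperdescent. The components of $LY$ are found with Greenberg schemes and the affine Grassmannian of $T$, and two loops in one component are joined by a chain of finite type families. The statement on transport uses a local triviality theorem for submersions, proved in an appendix. There is also a formula for $\gamma_f$ as a product of powers of boundary meridians \cite[\S4.3]{JKLT}. It offers another approach to (1), but requires a normal crossings tropical compactification and the comparison of its strata with initial varieties \cite[Lemma 3.6]{HK}.

Here the existence of $\gamma_f$, its invariance and the statement on transport all follow from one straight-line homotopy (Proposition~\ref{p:meridian}), without reference to $LY$. We construct $\gamma_f$ only in the setting of Theorem~\ref{thm:main}, whereas \cite{JKLT} and \cite{AT} construct it more generally.
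\end{remark}

\begin{remark}[Sources of the ingredients]
Viewing loops of valuation $w$ as sections of a Gr\"obner degeneration is taken from \cite{JKLT}, and appears earlier in work of Kutler--Usatine \cite{KU}. The rescaling in Corollary~\ref{c:transport} and the winding number argument for injectivity also come from \cite{JKLT}. The conjugacy of the meridians of an irreducible divisor is classical in Zariski--van Kampen theory; see for instance \cite{Sh}. Section~\ref{s:components} combines three familiar ideas: the order of a unit of $R\lau$ is locally constant on $\Spec R$, smooth affine schemes have no nontrivial infinitesimal deformations \cite[Theorem 1.2.4]{Se}, and the substitution $t\mapsto st$ contracts an arc to its center. Budur \cite[\S23]{Bu} also uses the first of these to decompose loop spaces of affine curves. What we add is the observation that the meridian argument, applied inside the degeneration, replaces the theory of algebraic loops in families.
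\end{remark}

\subsection{Structure of the paper}
Section~\ref{s:grobner} sets up the Gr\"obner degeneration. Sections~\ref{s:meridians}, \ref{s:components} and~\ref{s:classification} prove parts (1), (2) and (3) of Theorem~\ref{thm:main}. The proofs of (1) and (2) are independent of each other, and no result of \cite{JKLT} is assumed.

\subsection{Notation}
We write $S^1\subset\CC$ for the unit circle, $\Delta$ for an open disk about $0$, and $\Delta^\times=\Delta\setminus\{0\}$. The letter $R$ denotes a $\CC$-algebra, $K$ denotes a field containing $\CC$, and $\Hom$ denotes algebra homomorphisms. From Section~\ref{s:meridians} on, $Y$ is sch\"on.

\section{Gr\"obner degenerations}\label{s:grobner}

This section lists the textbook facts that we need and checks the basic properties of the degeneration.

\subsection{Recollections}
Besides the description of $\Trop(Y)$ quoted in \S\ref{ss:main}, we use the following facts about schemes of finite type over $\CC$.
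\begin{enumerate}
\item[(a)] A flat morphism is smooth at every point where its fiber is smooth \cite[17.5.1]{EGA}. By the implicit function theorem, it is a coordinate projection in suitable holomorphic coordinates near such a point.
\item[(b)] Analytification preserves connectedness and completed local rings at closed points \cite[XII, 2.4 and 1.1]{SGA}.
\item[(c)] A homomorphism from a smooth $\CC$-algebra to $R/N$, where $N$ is a nilpotent ideal in an arbitrary $\CC$-algebra $R$, lifts to $R$ \cite[17.1.1 and 17.3.1]{EGA}.
\end{enumerate}

\subsection{Formal loops as sections}
Fix $w\in\ZZ^n$. Let $J$ be the image of the ideal $I[t^{\pm1}]$ under the automorphism $x\mapsto t^wx$ of $\CC[x^{\pm1},t^{\pm1}]$. It consists of the finite sums $\sum_k t^kg_k(t^wx)$ with $g_k\in I$. The \emph{Gr\"obner degeneration} is
\[
\cY_w=\Spec A\subset T\times\AA^1,\qquad A=\CC[x^{\pm1},t]\big/\bigl(J\cap\CC[x^{\pm1},t]\bigr).
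\]
For $t\ne0$, a point $(x,t)$ lies in $\cY_w$ if and only if $t^wx\in Y$. This identifies each nonzero fiber with $Y$. Put
\[
L_wY(R)=Y(R\lau)\cap t^w\,T(R[[t]]).
\]

\begin{lemma}\label{l:grobner}
The algebra $A$ is flat over $\CC[t]$, and $\Spec A/tA=\init_wY$. Sending the homomorphism $x\mapsto u$ to the loop $t^wu$ gives a bijection
\[
\Hom_{\CC[t]}(A,R[[t]])\xrightarrow{\sim}L_wY(R).
\]
\end{lemma}

\begin{proof}
The algebra $A$ embeds in $\CC[x^{\pm1},t^{\pm1}]/J\cong\cO(Y)[t^{\pm1}]$. It is therefore torsion-free, hence flat, over $\CC[t]$.

Distinct summands of $\sum_kt^kg_k(t^wx)$ have no monomial in common. If the sum is polynomial in $t$, then so is each summand, and its value at $t=0$ is either $0$ or $\init_wg_k$. The initial form of every nonzero element of $I$ arises in this way. Thus $\Spec A/tA=\init_wY$.

Finally, $R[[t]]$ embeds in $R\lau$. So $u\in T(R[[t]])$ satisfies the equations in $J\cap\CC[x^{\pm1},t]$ if and only if it satisfies those in $J$, that is, if and only if $t^wu\in Y(R\lau)$.
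\end{proof}

\section{Algebraic loops and meridians}\label{s:meridians}

We now prove Theorem~\ref{thm:main}(1). We work with continuous maps from a punctured disk, which lets us treat convergent loops and transported loops at the same time.

\subsection{The meridian of a component}
Fix $(w,C)\in\cT(Y)$. By Lemma~\ref{l:grobner} and (a), for each $c\in C(\CC)$ there is a holomorphic chart
\begin{equation}\label{eq:chart}
B\times\Delta\xrightarrow{\sim}U\subset\cY_w^{\an},\qquad (z,t)\longmapsto(\phi(z,t),t),\qquad\phi(0,0)=c,
\end{equation}
where $U$ is open and $B\subset\CC^d$ is a ball about $0$. Note that $t^w\phi(z,t)\in Y^{\an}$ whenever $t\neq0$.

Say that a continuous map $h$ from a punctured disk to $Y^{\an}$ has \emph{leading term} $t^wc$ if $t^{-w}h(t)\to c$ as $t\to0$. Such maps exist for every $c\in C(\CC)$: one of them is the convergent loop $t^w\phi(0,t)$. On a circle, it is the image in $Y^{\an}$ of a meridian of the divisor $t=0$.

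\begin{prop}\label{p:meridian}
All continuous maps $h$ with leading term $t^wc$, for all $c\in C(\CC)$, have the same class $[h]$. We denote it by $\mu(w,C)$.
\end{prop}

\begin{proof}
Take a chart \eqref{eq:chart} at $c$, and let $h$ have leading term $t^wc'$ with $(c',0)\in U$. For small $t\neq0$, the point $(t^{-w}h(t),t)$ lies in $U$. Hence $h(t)=t^w\phi(z(t),t)$ for a continuous function $z(t)$ with values in $B$. On a small circle $|t|=r$, the formula
\[
t^w\phi\bigl(s\,z(t),t\bigr),\qquad 0\le s\le1,
\]
is a homotopy in $Y^{\an}$ from $t^w\phi(0,t)$ to $h$. So all such $h$ have the same class. This shows that $[h]$ depends only on $c'$, and that it is a locally constant function of $c'\in C^{\an}$. By (b), $C^{\an}$ is connected.
\end{proof}

\begin{exam}
Let $Y=\{x_1+x_2=1\}\subset\Gm^2$ and $w=(m,0)$ with $m>0$. Then $\cY_w=\{t^mx_1+x_2=1\}$, and the meridian $x_1=1$, $|t|=r$ maps to the loop $(t^m,1-t^m)$ in $Y$. Thus one turn around the special fiber gives $m$ turns around a puncture of $Y$.
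\end{exam}

\subsection{The algebraic loop map}

\begin{cor}\label{c:loop}
For every $f\in Y(\CC\lau)$, the rule \eqref{eq:def} defines a unique class, namely
\[
\gamma_f=\mu(w_f,[c_f]).
\]
\end{cor}

\begin{proof}
Put $w=w_f$. Every convergent loop close enough to $f$ has leading term $t^wc_f$, so its class is $\mu(w,[c_f])$. It remains to see that there are convergent loops arbitrarily close to $f$.

Take a chart \eqref{eq:chart} at $c_f$. By Lemma~\ref{l:grobner}, $(t^{-w}f,t)$ is a formal arc in $\cY_w$ centered at $(c_f,0)$. By (b), the completed local ring at this point is $\CC[[z_1,\dots,z_d,t]]$. Hence $f=t^w\phi(z(t),t)$ for some $z(t)\in(t\CC[[t]])^d$. Replacing $z(t)$ by its polynomial truncations gives convergent loops in $Y$ that tend $t$-adically to $f$.
\end{proof}

\begin{remark}\label{r:same}
In \cite[\S2.3]{JKLT}, one extends $f$ to an arc $g$ in a normal crossings compactification of $Y$, chooses convergent arcs $g_N\equiv g\bmod t^N$, and sets $\gamma_f=[g_N]$ for large $N$. Near $g(0)$, write $x_i=a/b$, where $a$ is regular and $b$ is a power of a local equation of the boundary. Then $b(g)\ne0$ in $\CC[[t]]$, so $a(g_N)/b(g_N)$ tends $t$-adically to $a(g)/b(g)=x_i(f)$. Thus the $g_N$ are convergent loops tending to $f$, and the two definitions agree.
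\end{remark}

\subsection{Transport from the special fiber}
Let $c\in C(\CC)$. A \emph{transport} of the loop $\lambda\mapsto\lambda^wc$ is a continuous map
\[
S^1\times[0,\varepsilon)\longrightarrow\cY_w^{\an},\qquad(\lambda,r)\longmapsto(q(\lambda,r),r),\qquad\text{with }q(\lambda,0)=\lambda^wc.
\]
This includes the notion used in \cite[Theorem 4.6]{JKLT}, which is parallel transport in a trivialization of $\cY_w^{\an}\to\CC$ near the loop. Under the identification of the fiber over $r>0$ with $Y^{\an}$, the transported loop is $\lambda\mapsto r^wq(\lambda,r)$.

\begin{cor}\label{c:transport}
Transports exist, and every transported loop represents $\mu(w,C)$.
\end{cor}

\begin{proof}
The formula $h(r\lambda)=r^wq(\lambda,r)$ matches continuous families of loops in the fibers over $0<r<\varepsilon$ with continuous maps $h$ from the punctured disk of radius $\varepsilon$ to $Y^{\an}$. For $t=r\lambda$ it reads
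\[
t^{-w}h(t)=\lambda^{-w}q(\lambda,r).
\]
Since $S^1$ is compact and $\cY_w$ is closed in $T\times\AA^1$, the family extends continuously to $r=0$ with $q(\lambda,0)=\lambda^wc$ if and only if $h$ has leading term $t^wc$. Such maps $h$ exist, and they have class $\mu(w,C)$ by Proposition~\ref{p:meridian}.
\end{proof}

\section{Connected components of the loop space}\label{s:components}

We turn to Theorem~\ref{thm:main}(2). Recall that the points of the space $|LY|$ underlying $LY$ are represented by loops $f\in Y(K\lau)$, up to extension of the field $K$. A subset is open if and only if its preimage under every morphism $\Spec R\to LY$ is open. Valuations and leading coefficients are compatible with field extension, so they define a map
\[
\nu:|LY|\longrightarrow\coprod_{w\in\ZZ^n}|\init_wY|,\qquad f\longmapsto(w_f,c_f).
\]

\begin{prop}\label{p:components}
The connected components of $LY$ are the sets $\nu^{-1}(w,C)$, for $(w,C)\in\cT(Y)$.
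\end{prop}

The first of the next two lemmas separates these sets, and the second serves to connect each of them.

\begin{lemma}\label{l:continuous}
The map $\nu$ is continuous.
\end{lemma}

\begin{proof}
Let $f\in Y(R\lau)$ have coordinates $f_i=\sum_ja_{i,j}t^j$. The locus in $\Spec R$ where $f_i$ has order at most $m$ is the open set $\bigcup_{j\le m}\{a_{i,j}\ne0\}$. Applying this to $f_i^{-1}\in R\lau$ shows that the locus where $f_i$ has order at least $m$ is open too. So the locus where $f$ has valuation $w$ is open. On it, the leading coefficient is given by the continuous map $(a_{1,w_1},\dots,a_{n,w_n}):\Spec R\to\AA^n$, and $|\init_wY|$ is a subspace of $|\AA^n|$.
\end{proof}

\begin{lemma}\label{l:arcs}
Let $Z=\init_wY$. There is a bijection $\Theta:Z(R[[t]])\to L_wY(R)$, natural in $R$, such that $t^{-w}\Theta(\alpha)\equiv\alpha\bmod t$.
\end{lemma}

\begin{proof}
The algebra $A_0=A/tA=\cO(Z)$ is smooth. By (c), its identity map lifts successively to compatible homomorphisms $A_0\to A/t^kA$. These extend to $\CC[t]$-algebra maps
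\[
A_0[t]/(t^k)\longrightarrow A/t^kA.
\]
On the graded pieces of the $t$-adic filtrations we get the multiplication maps $t^j:A/tA\to t^jA/t^{j+1}A$, which are bijective because $t$ is not a zero divisor in $A$. Hence the displayed maps are isomorphisms. Applying $\Hom_{\CC[t]}(-,R[t]/(t^k))$ and taking the limit over $k$ gives
\[
\Hom_{\CC}(A_0,R[[t]])\cong\Hom_{\CC[t]}(A,R[[t]]).
\]
The left side is $Z(R[[t]])$, and the right side is $L_wY(R)$ by Lemma~\ref{l:grobner}. The congruence holds because the isomorphism for $k=1$ is the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:components}]
The sets $\nu^{-1}(w,C)$ are disjoint and cover $|LY|$, and they are open by Lemma~\ref{l:continuous}. We must show that each is nonempty and connected.

Applying $\Theta$ to constant arcs gives a morphism $\sigma:C\to LY$. Its image is a nonempty connected subset of $\nu^{-1}(w,C)$. Any point of $\nu^{-1}(w,C)$ is represented by a loop $\Theta(\alpha)$, with $\alpha\in Z(K[[t]])$ and $\alpha(0)\in C(K)$. Applying $\Theta$ to the arc
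\[
\alpha(st)\in Z\bigl(K[s][[t]]\bigr)
\]
gives a morphism $\AA^1_K\to LY$, along which the valuation is $w$ and the leading coefficient is $\alpha(0)$. Its image is therefore a connected subset of $\nu^{-1}(w,C)$. It contains $\Theta(\alpha)$ at $s=1$ and $\sigma(\alpha(0))$ at $s=0$. Hence $\nu^{-1}(w,C)$ is connected.
\end{proof}

\section{Tropical classification of algebraic loops}\label{s:classification}

It remains to combine the two preceding sections and to distinguish the classes attached to different tropical points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) consists of Corollaries~\ref{c:loop} and~\ref{c:transport}, and part (2) is Proposition~\ref{p:components}. Every $(w,C)\in\cT(Y)$ comes from a loop in $Y(\CC\lau)$, namely $t^w\phi(0,t)$. So $f\mapsto\gamma_f$ induces
\[
\pi_0(LY)\xrightarrow{\ \sim\ }\cT(Y)\xrightarrow{\ \mu\ }[S^1,Y^{\an}]^{\alg},
\]
with $\mu$ surjective.

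If $h$ has leading term $t^wc$, then $x_i(h(t))=t^{w_i}(c_i+o(1))$ with $c_i\ne0$. Thus the function $x_i:Y^{\an}\to\CC^\times$ has winding number $w_i$ along $\mu(w,C)$, and so $\mu(w,C)$ determines $w$. If $Y$ is wundersch\"on, then $w$ determines $C$. In that case $\cT(Y)=\Trop(Y)\cap X_*(T)$ and $\mu$ is injective, which proves (3).
\end{proof}

\end{document}
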